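\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\image}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}[theorem]{Open Problem}
\numberwithin{equation}{section}

\begin{document}
\title{On the amplitudes of quadratic APN functions: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\'en\'eteau, Goluboff, K\"olsch and Vaghasiya showed that a quadratic APN function on $\F_2^n$ determines a vector space partition whose dimensions give the amplitudes of its components. We prove this theorem by cubing the Walsh transform instead of squaring it. The calculation consists of one change of variables and one character sum. We also give a short proof of their bound on the number of bent components, in which an induction on hyperplanes replaces the classification of small blocking sets. This proof gives more: for even $n$ there are at least $2^{n/2+1}-3$ non-trivial non-bent components, in place of $\frac{11}{8}2^{n/2}-1$. As a consequence, two of the amplitude distributions left open in dimension $8$ do not occur.
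\end{abstract}

\section{Introduction and Notations}

The resistance of an S-box to differential attacks is governed by its derivatives, and its resistance to linear attacks by its Walsh transform. This note concerns the way in which the first determines the second for quadratic functions. For background we refer to~\cite{CarletBook}.

Let $F\colon\F_2^n\to\F_2^n$. We write $\langle\cdot,\cdot\rangle$ for the dot product, $F_b(x)=\langle b,F(x)\rangle$ for the \emph{components} of $F$, and $D_aF(x)=F(x)+F(x+a)$ for its \emph{derivatives}. The function $F$ is \emph{quadratic} if it has algebraic degree at most $2$, so that all its derivatives are affine.

\begin{definition}[APN function]
The function $F$ is \emph{almost perfect nonlinear} (APN) if $D_aF$ is two-to-one for every $a\neq0$.
\end{definition}

\begin{definition}[Walsh transform and amplitude]
For $b,c\in\F_2^n$, put
\[
W_F(b,c)=\sum_{x\in\F_2^n}(-1)^{F_b(x)+\langle c,x\rangle}.
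\]
The component $F_b$ has \emph{amplitude} $\lambda>0$ if $W_F(b,c)\in\{0,\pm\lambda\}$ for all $c$. It is \emph{bent} if it has amplitude $2^{n/2}$. We let $N_F$ be the set of all $b\neq0$ for which $F_b$ is not bent.
\end{definition}

By Parseval's equation $\sum_cW_F(b,c)^2=2^{2n}$, an amplitude is always attained by some $|W_F(b,c)|$, and a bent component has $W_F(b,c)=\pm2^{n/2}$ for every $c$.

If $F$ is quadratic and APN and $n$ is odd, then every $F_b$ with $b\ne0$ has amplitude $2^{(n+1)/2}$~\cite{CCZ}. For even $n$, the main theorem of B\'en\'eteau, Goluboff, K\"olsch and Vaghasiya~\cite[Theorems II.3 and II.4]{BGKV} says that the amplitudes are given by the dimensions in a vector space partition of $\F_2^n$. It implies that at most one non-trivial component has amplitude above $2^{3n/4}$. Using blocking sets, the same authors prove~\cite[Theorem III.9]{BGKV} that for even $n\geq6$
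\begin{equation}\label{eq:old}
|N_F|\geq 2^{n/2}+2^{n/2-2}+2^{n/2-3}-1,
\end{equation}
with strict inequality unless $n=8$. For recent bounds on the largest Walsh coefficients of arbitrary APN functions, see~\cite{BK}.

\subsection{Our contributions and outline}

In Section~\ref{s:partitions}, we prove the main theorem of~\cite{BGKV} from the definitions (Theorem~\ref{thm:main}). The proof in~\cite{BGKV}, which builds on work of Kyureghyan~\cite{Kyureghyan}, splits each member of the partition into two sets, determines their structure, and evaluates $W_F(b,c)^2$ in two cases. The shortest alternative we know is to recognize that member as the radical of the bilinear form of $F_b$ and to use the classical formula for the Walsh spectrum of a quadratic form~\cite{CarletBook}. That formula is the substance of the theorem, and its usual proof has three steps: a first character sum reduces $W_F(b,c)^2$ to a signed sum over the radical, $F_b$ is shown to be affine on the radical, and a second character sum is evaluated according to the position of $c$. For the cube $W_F(b,c)^3$ the signs cancel, and only the first step remains. The idea of a cubic identity comes from Carlet and Prouff~\cite{CP}, see Remark~\ref{rem:credit}.

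Since the classical calculation is itself short, the larger saving is in Section~\ref{s:bent}, where we prove~\eqref{eq:old}. The argument in~\cite{BGKV} uses the Bose--Burton theorem, a minimality criterion for blocking sets, and the classification of the smallest non-trivial blocking sets by Govaerts and Storme~\cite{GS}. We replace all three by one elementary lemma, and obtain the stronger bound $|N_F|\geq2^{n/2+1}-3$ (Theorem~\ref{thm:bent}), which we have not found in the literature. It excludes two further amplitude distributions for $n=8$ (Corollary~\ref{cor:dim8}). We end with two open problems.

None of our proofs relies on a cited result.

\section{Vector Space Partitions and Amplitudes}\label{s:partitions}

In this section, $F\colon\F_2^n\to\F_2^n$ is quadratic and APN, and $n$ may have either parity. For $a\neq0$, the map $D_aF$ is affine and two-to-one, so its image is an affine hyperplane. Exactly one nonzero linear form is constant on a given affine hyperplane, and all other nonzero linear forms are balanced on it. Thus:
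\begin{equation}\label{eq:key}
\text{for $a\neq0$, the function $\langle b,D_aF\rangle$ is constant for exactly one $b\neq0$, and balanced for all other $b\neq0$.}
\end{equation}
For $b\neq0$, we set
\[
V_b=\{a\in\F_2^n\colon \langle b,D_aF\rangle\text{ is constant}\}.
\]
In other words, $V_b$ consists of $0$ and of all $a$ for which $\image(D_aF)$ is the hyperplane $H_b=\{x\colon\langle b,x\rangle=0\}$ or its complement. This is the set called $V_b$ in~\cite{BGKV}.

\begin{definition}
A \emph{vector space partition} of $\F_2^n$ is a family of nonzero subspaces that covers each nonzero vector exactly once.
\end{definition}

\begin{theorem}[{\cite[Theorems II.3 and II.4]{BGKV}}]\label{thm:main}
The sets $V_b$, $b\neq0$, are subspaces, the nonzero ones form a vector space partition of $\F_2^n$, and $F_b$ has amplitude $2^{\frac{n+\dim(V_b)}{2}}$.

In particular, for each $i\geq1$, the number of $i$-dimensional members of the partition equals the number of non-trivial components of amplitude $2^{\frac{n+i}{2}}$.
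\end{theorem}

\begin{proof}
Each $V_b$ is a subspace because $D_{a+a'}F(x)=D_aF(x+a')+D_{a'}F(x)$. By~\eqref{eq:key}, each $a\neq0$ lies in exactly one $V_b$.

Fix $b\neq0$ and $c$, and write $f(x)=F_b(x)+\langle c,x\rangle$ and $W=W_F(b,c)$. As $(x,a,y)$ runs through $(\F_2^n)^3$, so does $(x+a,y,y+a)$. Therefore
\[
W^3=\sum_{x,a,y}(-1)^{f(x+a)+f(y)+f(y+a)}
=\sum_x(-1)^{f(x)}\sum_a\sum_y(-1)^{\langle b,D_aF(x)\rangle+\langle b,D_aF(y)\rangle}.
\]
The sum over $y$ is $2^n$ for $a\in V_b$, as every exponent is $0$, and it vanishes for $a\notin V_b$ by~\eqref{eq:key}. Hence
\[
W^3=2^n|V_b|\,W,
\]
that is, $W\in\{0,\pm\sqrt{2^n|V_b|}\}$.
\end{proof}

\begin{remark}\label{rem:credit}
The subspaces $V_b$ go back to~\cite[Proposition 1]{Kyureghyan}; see also~\cite{Gorodilova}. Carlet and Prouff~\cite{CP} showed that a Boolean function $f$ has amplitude $\lambda$ if and only if $\sum_{a,h}(-1)^{D_aD_hf(x)}=\lambda^2$ for all $x$. The Fourier transform of this condition is $W^3=\lambda^2W$. Our calculation obtains that identity directly, together with the value of $\lambda$. It uses only~\eqref{eq:key}, so, like the proof in~\cite{BGKV}, it covers all crooked functions, i.e., all APN functions whose nonzero derivatives have affine hyperplanes as images.
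\end{remark}

The restriction on large amplitudes follows as in~\cite[Theorem II.10]{BGKV}.

\begin{corollary}\label{cor:onebig}
If a non-trivial component of $F$ has amplitude $2^{\frac{n+l}{2}}$, then all other non-trivial components have amplitude at most $2^{\frac{2n-l}{2}}$. In particular, at most one non-trivial component has amplitude above $2^{3n/4}$.
\end{corollary}

\begin{proof}
If $\dim(V_b)=l$ and $b'\notin\{0,b\}$, then $V_b\cap V_{b'}=\{0\}$ gives $\dim(V_{b'})\leq n-l$.
\end{proof}

\section{The Number of Non-bent Components}\label{s:bent}

We will see that $N_F\cup\{0\}$ has size $2$ modulo $4$ and meets all large affine subspaces evenly. We first show that no small set has both properties.

\subsection{General sets with even intersections}

The idea is to cut the set by a hyperplane so that the smaller part inherits both properties.

\begin{lemma}\label{lem:halving}
Let $k\geq0$ and $d\geq1$, and let $S\subseteq\F_2^{k+d}$ satisfy $|S|\equiv2\pmod4$. If $|S\cap A|$ is even for every affine subspace $A$ of dimension greater than $k$, then $|S|\geq2^{d+1}-2$.
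\end{lemma}

\begin{proof}
We use induction on $d$. The case $d=1$ is clear. If $d=2$, then $|S|\neq2$, since otherwise some affine hyperplane would contain exactly one point of $S$. So $|S|\geq6$.

Let $d\geq3$. For $y\in\F_2^{k+d}$, put $w(y)=|\{s\in S\colon\langle y,s\rangle=1\}|$. Then
\[
w(y+z)=w(y)+w(z)-2\,|\{s\in S\colon\langle y,s\rangle=\langle z,s\rangle=1\}|.
\]
Affine subspaces of codimension at most $2$ meet $S$ evenly, so $w$ takes even values and is additive modulo $4$. Hence there is a vector $p$ with $w(y)\equiv2\langle y,p\rangle\pmod4$ for all $y$. Translating $S$ by $p$ preserves the hypotheses. It replaces $w(y)$ by $|S|-w(y)$ if $\langle y,p\rangle=1$, and leaves $w(y)$ unchanged otherwise. We may therefore assume that $4$ divides $w(y)$ for all $y$.

The mean value of $w$ is $|S\setminus\{0\}|/2>|S|/2-1$. Since $|S|/2-1$ and all values of $w$ are even, some $y$ has $w(y)\geq|S|/2+1$, and clearly $y\neq0$. The set $S\cap H_y$ has size $|S|-w(y)\equiv2\pmod4$, so the induction hypothesis applies to it inside $H_y\cong\F_2^{k+d-1}$. This yields
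\[
2^d-2\leq|S|-w(y)\leq|S|/2-1,
\]
as required.
\end{proof}

\begin{remark}
The intersection condition says that $S$ is the support of a word in the Reed--Muller code $\mathrm{RM}(k,k+d)$. The statement of Lemma~\ref{lem:halving} is thus also a consequence of the description of all weights below twice the minimum distance, due to Berlekamp and Sloane~\cite{BS} and Kasami and Tokura~\cite{KT}. The proof above avoids that description. The additivity of $w$ modulo $4$ is the familiar property of weights in a self-orthogonal binary code.
\end{remark}

\subsection{Application to quadratic APN functions}

It remains to check the two hypotheses. The congruence is known, see~\cite{MS,KP}. The parity argument is that of~\cite[Proposition III.1]{BGKV}, applied to affine rather than linear subspaces, and originates in Nyberg's bound for vectorial bent functions~\cite{Nyberg}. We prove both.

\begin{theorem}\label{thm:bent}
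Let $n\geq2$ be even and let $F\colon\F_2^n\to\F_2^n$ be quadratic and APN. Then
\[
|N_F|\geq2^{n/2+1}-3.
\]
Equivalently, $F$ has at most $2^n-2^{n/2+1}+2$ bent components.
\end{theorem}

\begin{proof}
Write $n=2k$ and $S=N_F\cup\{0\}$. By Theorem~\ref{thm:main}, the spaces $V_b$ with $b\in N_F$ are exactly the members of the partition, so
\begin{equation}\label{eq:packing}
\sum_{b\in N_F}(|V_b|-1)=2^n-1.
\end{equation}
Amplitudes are integers, so these spaces have even dimension and each summand is $-1$ modulo $4$. Hence $|N_F|\equiv1$ and $|S|\equiv2\pmod4$.

Let $A=b_0+U$, where $U$ is a subspace of dimension greater than $k$. In
\[
\sum_{b\in A}W_F(b,0)=\sum_x(-1)^{\langle b_0,F(x)\rangle}\sum_{u\in U}(-1)^{\langle u,F(x)\rangle},
\]
each inner sum is $0$ or $|U|$, so the total is divisible by $2^{k+1}$. On the left, the terms with $b\in S$ are divisible by $2^{k+1}$, and the others equal $\pm2^k$. Thus $|A\setminus S|$ is even, and so is $|A\cap S|$.

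Lemma~\ref{lem:halving} with $d=k$ now gives $|S|\geq2^{k+1}-2$.
\end{proof}

For $n\geq6$, this bound exceeds the right-hand side of~\eqref{eq:old} by $5\cdot2^{n/2-3}-2>0$. So~\eqref{eq:old} holds, and it is strict for $n=8$ as well. For $n=4$, Theorem~\ref{thm:bent} is attained by $x\mapsto x^3$ on $\F_{16}$, which has five non-trivial non-bent components.

\begin{remark}
As with~\eqref{eq:old}, the proof extends to plateaued APN functions, i.e., those in which every component $F_b$ has an amplitude $2^{(n+l_b)/2}$. One only has to replace~\eqref{eq:packing} by the fourth moment identity $\sum_{b\neq0}(2^{l_b}-1)=2^n-1$, see~\cite[Proposition 9]{Carlet15}.
\end{remark}

\subsection{Dimension 8}

Following~\cite{BGKV}, we say that $F$ has amplitude distribution $[0^{k_0},2^{k_2},\dots]$ if exactly $k_j$ of its non-trivial components have amplitude $2^{(n+j)/2}$. For $n=8$, it is asked in~\cite[Open Problem VI.1]{BGKV} whether the distributions $[0^{238-4i},2^{5i},4^{17-i}]$ with $1\leq i\leq12$ occur, and the case $i=1$ is singled out. We can answer this for $i=1$ and $i=2$.

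\begin{corollary}\label{cor:dim8}
No quadratic APN function on $\F_2^8$ has amplitude distribution $[0^{234},2^{5},4^{16}]$ or $[0^{230},2^{10},4^{15}]$.
\end{corollary}

\begin{proof}
These distributions give $|N_F|=21$ and $|N_F|=25$, whereas $|N_F|\geq29$ by Theorem~\ref{thm:bent}.
\end{proof}

\section{Open Problems}

Lemma~\ref{lem:halving} is sharp for $d=k$, as the symmetric difference of two complementary $k$-dimensional subspaces of $\F_2^{2k}$ shows. Any improvement of Theorem~\ref{thm:bent} therefore needs a property of $N_F$ beyond the two we have used.

\begin{openproblem}
Is the bound of Theorem~\ref{thm:bent} attained for some even $n>4$? For $n=8$, this asks for a quadratic APN function with amplitude distribution $[0^{226},2^{15},4^{14}]$.
\end{openproblem}

The bound has order $2^{n/2}$, while the function $x\mapsto x^3$ has $|N_F|=(2^n-1)/3$.

\begin{openproblem}
Is there an $\varepsilon>0$ such that $|N_F|\geq2^{(1/2+\varepsilon)n}$ for all quadratic APN functions in all sufficiently large even dimensions $n$?
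\end{openproblem}

\end{document}
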